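\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Open Question}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Packing Compact Districts Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The districting problem asks for disjoint subgraphs of small radius and maximum total weight, each of which is balanced or meets a weight threshold. Chen, Chou, Dharangutte, Gao, Huang and Yu obtained $O(1)$-approximations for constant-radius districts in planar and apex-minor-free graphs, and for star districts in minor-free and bounded-expansion graphs. They round a linear program of exponential size and analyze the rounding through repeated random contractions.

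We give a short proof of these results that uses no linear program. The algorithm repeatedly picks a heavy district, and it deletes a vertex only after using it a prescribed number of times. The analysis rests on one sampling lemma. That lemma also lowers their bound on the correlation ratio from $h^{O(k^2)}$ to $O(kh\sqrt{\log h})$, for radius $k$ and an excluded minor on $h$ vertices. For threshold districts, the algorithm handles every constant radius on all graph classes of bounded expansion.
\end{abstract}

\section{Introduction}

We study the problem of covering as much weight as possible in a vertex-weighted graph by disjoint \emph{districts}. A district has to meet two kinds of requirements.

\paragraph{Compactness} It has a center that reaches each of its vertices in at most $k$ steps without leaving the district. For $k=1$ it is called a \emph{star}.

\paragraph{Composition} In the \emph{balanced} version, each of two populations makes up at least a $1/c$ fraction of the district. In the \emph{threshold} version, the population of the district is at least $B$.

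\subsection{Motivation}

The problem models political districting, where the graph is typically planar. Dharangutte, Gao, Huang and Yu~\cite{DGHY} gave an $O(\log n)$-approximation for balanced stars in planar and minor-free graphs. Chen et al.~\cite{Chen} reached a constant factor, for larger radii and for more graphs.

Their proof, the only one we know, has four stages. A multiplicative-weights method solves a linear program with one variable per district. An approximate separation oracle supplies the districts. The solution is rounded at random. Finally, the loss in rounding is bounded by $k$ rounds of random orientations and contractions and a nine-case analysis, with a modified process for bounded expansion. We show that a greedy algorithm suffices.

\subsection{Related Work}

Har-Peled and Quanrud~\cite{HQ} showed that low-radius subgraphs of a sparse graph have a sparse contact graph, provided that each vertex lies in few of them. Lemma~\ref{lem:touch} is a weighted form of this fact, linear in the overlap where their bound is quadratic. Its proof combines their idea of trimming the subgraphs in order with the sampling method of Clarkson and Shor~\cite{CS}. Ghaffari and Haeupler~\cite{GH} use similar sampling to find dense minors.

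Dvo\v{r}\'ak~\cite{Dvo} approximates unweighted packings of balls by first allowing bounded overlap and then coloring. We follow the same two steps, although his use linear programming and weak coloring numbers. Local search handles unweighted packings under the stronger assumption of polynomial expansion~\cite{DLPSXZ}. Our count of deleted vertices is in the spirit of the closure lemma of Drange et al.~\cite{Dra}.

To find one balanced district, we track one inequality exactly and the other approximately, an idea from~\cite{DGHY}. We implement it with knapsack rounding~\cite{IK} and a reduced version of the dynamic program in~\cite{Chen}. The greedy rule with depth-dependent capacities is, to our knowledge, new.

\subsection{New Results}

\paragraph{$O(1)$-approximation} We reprove Theorems 4.2 and 4.3 of~\cite{Chen} with a deterministic algorithm, and extend the threshold case (Table~\ref{tab}). No lemma of~\cite{Chen,DGHY} is used. The separate approximation scheme in~\cite{Chen}, which relaxes the composition constraints, is not treated here.

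\begin{table}[ht]
\centering\small
\caption{Cases with an $O(1)$-approximation. The bold entry goes beyond~\cite{Chen}.}\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Graph Type & Balanced Districts & Threshold Districts\\
\midrule
Planar, apex-minor-free & radius $k$ (Theorem~\ref{thm:apex}) & radius $k$ (Theorem~\ref{thm:apex})\\
Minor-free, bounded expansion & stars (Theorem~\ref{thm:be}) & \textbf{radius $k$} (Theorem~\ref{thm:be})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Correlation ratio} The main technical bounds of~\cite{Chen} (Lemma 4.1 and Theorem 4.11 there) follow from Lemma~\ref{lem:touch}, with better constants. This recovers their guarantee for the original rounding algorithm as well.

\paragraph{Hardness results} We assume $c>2$. The definition in~\cite{Chen} admits $c=2$, but the proof of the separation oracle there also needs $c>2$. Section~\ref{sec:hard} shows that this is unavoidable unless $\mathsf P=\mathsf{NP}$, and that so is the restriction to stars in Table~\ref{tab}.

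\section{Preliminary}

\subsection{Problem Statement}

The input is an $n$-vertex graph $G=(V,E)$ with an objective weight $w$ and feature weights $w_1,w_2$. These are arbitrary functions $V\to\mathbb Z_{\ge0}$, given in binary and extended additively to sets. Fix an integer $k\ge1$. A \emph{cluster} is a set $S\subseteq V$ with a center $\gamma_S\in S$ such that every vertex of $S$ is within distance $k$ of $\gamma_S$ in $G[S]$. In other words, $S$ has \emph{strong radius} at most $k$. A \emph{district} is a cluster that satisfies the composition constraint at hand:
\[
\text{$c$-balanced: }\ \min\{w_1(S),w_2(S)\}\ge\frac{w_1(S)+w_2(S)}{c},
\qquad\quad
\text{$B$-threshold: }\ w_1(S)\ge B.
\]
Here $c>2$ is a fixed rational and $B$ is part of the input. We write $\OPT$ for the largest total $w$-weight of a family of disjoint districts.

Two clusters \emph{touch} if they intersect or are joined by an edge. Families of clusters may contain repetitions. The \emph{ply} of a family is the largest number of members that contain a common vertex.

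\paragraph{Graph Types.} A \emph{depth-$k$ minor} of $G$ is a simple graph whose vertices are disjoint clusters, two of them being adjacent when they touch. Throughout, $d$ is a positive integer such that
\begin{equation}\label{eq:sparse}
\text{every depth-$k$ minor of $G$ has average degree at most $d$,}
\end{equation}
and we put
\[
q=4(k+1)d+1 .
\]
A graph has \emph{$f$-bounded expansion}~\cite{NO,Chen} if, for every $r$, contracting disjoint connected subgraphs of diameter at most $r$ leaves a simple graph all of whose subgraphs have average degree at most $f(r)$. Such a graph satisfies~\eqref{eq:sparse} with $d=\max\{1,f(2k)\}$. If $H$ has $h$ vertices, every $H$-minor-free graph has average degree $O(h\sqrt{\log h})$~\cite{Kos,Tho}, so these graphs satisfy~\eqref{eq:sparse} with $d=O(h\sqrt{\log h})$.

An \emph{apex graph} is a graph with a vertex whose deletion leaves it planar. Planar graphs exclude the apex graph $K_5$ as a minor. Like~\cite{Chen}, we use Eppstein's theorem~\cite{Epp}: for every apex graph $H$ there is a function $g_H$ such that $H$-minor-free graphs of diameter at most $r$ have treewidth at most $g_H(r)$.

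\subsection{Algorithmic Framework}

The algorithm accesses districts only through the following routine.

\begin{mdframed}
\textsc{$\alpha$-Oracle}\\
\textbf{Input:} A set $U\subseteq V$.\\
\textbf{Goal:} Return a district $S\subseteq U$, with its center, such that $\alpha\,w(S)\ge w(S')$ for every district $S'\subseteq U$; or report correctly that $U$ contains no district.
\end{mdframed}

\section{Technical Overview}

The plain greedy algorithm picks the heaviest district and deletes all its vertices. It fails because one large district can destroy many districts that are almost as heavy. If each round deleted only $O(1)$ vertices on average, it would destroy only $O(1)$ optimal districts on average, and the chosen districts would have weight $\Omega(\OPT)$. We therefore delete fewer vertices and let the chosen districts overlap a bounded number of times. A coloring removes the overlaps at the end.

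For stars, we delete the center at once and any other vertex after it has been used $\lambda$ times, where $\lambda$ is a large constant. After $t$ rounds, each vertex of the second kind has $\lambda$ neighbors among the $t$ centers. A sparse graph has at most $t$ such vertices. For radius $k$, we allow a vertex $\lambda^i$ uses within distance $i$ of a center, and apply the same count to each $i$.

\section{$O(1)$-approximation on Planar Graphs and Beyond}

Sparsity enters the analysis of the greedy algorithm through one inequality.

\begin{lemma}\label{lem:touch}
Let $G$ satisfy~\eqref{eq:sparse}. Give each member $S$ of a finite family of clusters a value $x_S\ge0$, so that $\sum_{S\ni v}x_S\le1$ for every vertex $v$. Then, summing over unordered pairs of distinct members,
\[
\sum_{\{S,T\}\text{ touching}}x_Sx_T\ \le\ q\sum_S x_S .
\]
\end{lemma}

From it we derive the two main theorems.

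\begin{theorem}\label{thm:apex}
Fix $k$ and an apex graph $H$. On $H$-minor-free graphs, and in particular on planar graphs, packing $c$-balanced or $B$-threshold districts of strong radius $k$ has a deterministic polynomial-time $O(1)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:be}
Fix any graph $H$ or any function $f$. On $H$-minor-free graphs and on graphs of $f$-bounded expansion, there is a deterministic polynomial-time $O(1)$-approximation for packing $c$-balanced stars, and for packing $B$-threshold districts of any fixed strong radius $k$.
\end{theorem}

\subsection{Counting Touching Pairs}

\begin{proof}[Proof of Lemma~\ref{lem:touch}]
Order the family arbitrarily and let $p=1/(4k+4)$. Keep each member $S$ independently with probability $px_S$. For a kept $S$, let $S^\circ$ consist of the vertices reachable from $\gamma_S$ by a path of length at most $k$ that stays in $S$ and avoids all earlier kept members. The nonempty sets $S^\circ$ are disjoint clusters, so they form a depth-$k$ minor $G^\circ$. By~\eqref{eq:sparse},
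\[
\mathbf E\,|E(G^\circ)|\ \le\ \frac d2\,\mathbf E\,|V(G^\circ)|\ \le\ \frac{dp}{2}\sum_Sx_S .
\]

Consider touching pairs in which $S$ comes before $T$. Those with $\gamma_T\in S$ contribute at most $\sum_Tx_T\sum_{S\ni\gamma_T}x_S\le\sum_Tx_T$.

For any other pair, there is a path $Q$ in $T\setminus S$ of length at most $k$ from $\gamma_T$ to a neighbor of some $u\in S$. (If $S$ meets $T$, follow a shortest path in $G[T]$ from $\gamma_T$ to $S\cap T$ and omit its last vertex.) Let $P$ be a path in $S$ of length at most $k$ from $\gamma_S$ to $u$. The two paths have at most $2k+2$ vertices, so the probability that a kept member other than $S$ and $T$ meets them is at most $(2k+2)p=1/2$. Thus, with probability at least $p^2x_Sx_T/2$, both $S$ and $T$ are kept and no other kept member meets $P\cup Q$. In that event $P\subseteq S^\circ$ and $Q\subseteq T^\circ$, so $S^\circ T^\circ$ is an edge of $G^\circ$. Comparing with the bound on $\mathbf E\,|E(G^\circ)|$, these pairs contribute at most $(d/p)\sum_Sx_S=(q-1)\sum_Sx_S$.
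\end{proof}

Intersecting clusters touch, and $x_S^2\le x_S$. Hence the correlation term of~\cite{Chen}, even with ordered pairs and the diagonal included, satisfies
\[
\sum_{S\cap T\ne\emptyset}x_Sx_T\ \le\ (2q+1)\sum_Sx_S .
\]
The factor is $O(kh\sqrt{\log h})$ for $H$-minor-free graphs and $O(k f(2k))$ under $f$-bounded expansion. Our algorithm needs only the unweighted case.

\begin{corollary}\label{cor:ply}
A family of $N$ clusters of ply at most $m$ has at most $qmN$ touching pairs. It can be split in polynomial time into at most $2qm+1$ subfamilies, each consisting of disjoint clusters.
\end{corollary}

\begin{proof}
The first claim is Lemma~\ref{lem:touch} with every $x_S=1/m$. It implies that every nonempty subfamily has a member touching at most $2qm$ others. Remove such members one by one, and color greedily in the reverse order.
\end{proof}

\subsection{The Greedy Algorithm}

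For a cluster $S$ and $0\le i\le k$, let $S^i$ be the set of vertices within distance $i$ of $\gamma_S$ in $G[S]$. Each $S^i$ is a cluster, with $S^0=\{\gamma_S\}$ and $S^k=S$. Put $\lambda=4q$.

\begin{mdframed}
Start with $U=V$. In round $t=1,2,\dots$:
\begin{enumerate}
\item Ask the oracle for a district $S_t\subseteq U$. If there is none, leave the loop.
\item Delete from $U$ every vertex that, for some $0\le i\le k$, lies in $\lambda^i$ of the sets $S_1^i,\dots,S_t^i$.
\end{enumerate}
Split $S_1,S_2,\dots$ by Corollary~\ref{cor:ply}, and output the heaviest subfamily.
\end{mdframed}

Each round deletes the center of its district, so there are at most $n$ rounds. A deleted vertex is never used again. Therefore, for every $i$,
\begin{equation}\label{eq:ply}
\text{the family $S_1^i,S_2^i,\dots$ has ply at most $\lambda^i$.}
\end{equation}

\begin{lemma}\label{lem:few}
The first $t$ rounds delete at most $(k+1)t$ vertices.
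\end{lemma}

\begin{proof}
Let $D_i$ be the set of vertices lying in $\lambda^i$ of the sets $S_1^i,\dots,S_t^i$. It suffices to show $|D_i|\le t$. This is clear for $i=0$. For $i\ge1$, consider the clusters $S_1^{i-1},\dots,S_t^{i-1}$ together with the singletons $\{v\}$, $v\in D_i$. By~\eqref{eq:ply}, this family has ply at most $\lambda^{i-1}+1\le2\lambda^{i-1}$. If $v\in S_j^i$, then $\{v\}$ touches $S_j^{i-1}$. So there are at least $\lambda^i|D_i|$ touching pairs, and Corollary~\ref{cor:ply} gives
\[
\lambda^i|D_i|\ \le\ 2q\lambda^{i-1}\,(t+|D_i|)\ =\ \frac{\lambda^i}{2}\,(t+|D_i|).
\]
Hence $|D_i|\le t$.
\end{proof}

\begin{lemma}\label{lem:ratio}
With an $\alpha$-oracle, the algorithm is an $\alpha(k+1)\lambda^{k+1}$-approximation.
\end{lemma}

\begin{proof}
List the districts of an optimal solution as $O_1,\dots,O_s$, by nonincreasing weight. Let $t\ge0$ satisfy $j:=(k+1)t+1\le s$. The first $t$ rounds delete fewer than $j$ vertices, so one of the disjoint districts $O_1,\dots,O_j$ is still contained in $U$. Thus, by induction on $t$, round $t+1$ finds a district, and
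\[
\alpha\,w(S_{t+1})\ \ge\ w(O_j)\ \ge\ \frac{w(O_j)+\dots+w(O_{j+k})}{k+1},
\]
where terms beyond $O_s$ count as zero. Summing over $t$ gives $\OPT\le\alpha(k+1)\sum_tw(S_t)$. By~\eqref{eq:ply} with $i=k$, the last step makes at most $2q\lambda^k+1\le\lambda^{k+1}$ subfamilies. The heaviest one carries at least a $\lambda^{-(k+1)}$ fraction of $\sum_tw(S_t)$.
\end{proof}

\subsection{Oracles for Districts of Bounded Radius}

\begin{lemma}[Threshold Districts]\label{lem:threshold}
On every graph, $B$-threshold districts have a polynomial-time $1$-oracle.
\end{lemma}

\begin{proof}
The ball of radius $k$ around $\gamma$ in $G[U]$ is a cluster, and it contains every cluster in $U$ centered at $\gamma$. Weights are nonnegative, so it suffices to return the heaviest such ball that meets the threshold, if there is one.
\end{proof}

For balanced districts we use a routine dynamic program, given in Appendix~\ref{app}.

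\begin{lemma}\label{lem:dp}
Fix $k$ and $\tau$. Let $F$ be a graph of treewidth at most $\tau$, with a vertex $\gamma$ and weights $z:V(F)\to\{-N,\dots,N\}^2$ and $a:V(F)\to\mathbb Q$. In time polynomial in $N$ and the input size, one can list, for each value of $z(S)$ attained by a cluster $S$ of $F$ centered at $\gamma$, one such cluster that maximizes $a(S)$.
\end{lemma}

\begin{lemma}[Balanced Districts]\label{lem:balanced}
If $k=1$, or if $G$ excludes a fixed apex graph as a minor, then $c$-balanced districts have a polynomial-time $2$-oracle.
\end{lemma}

\begin{proof}
Put $a=(c-1)w_1-w_2$ and $b=(c-1)w_2-w_1$. A set $S$ is $c$-balanced exactly when $a(S)\ge0$ and $b(S)\ge0$. Suppose that $U$ contains a district, and let $S^*$ be a heaviest one. By trying $O(n^3)$ possibilities, we may assume that we know
\begin{itemize}
\item the center $\gamma$ of $S^*$;
\item the largest values $W$ of $w$ and $M$ of $w_1+w_2$ on a vertex of $S^*$;
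\item that $b(S^*)\ge a(S^*)$, after swapping $w_1$ and $w_2$ if necessary.
\end{itemize}
Discard the vertices with $w>W$ or $w_1+w_2>M$, and let $F$ be the subgraph induced by the ball of radius $k$ around $\gamma$ in what remains of $G[U]$. If $k=1$, keep only the edges at $\gamma$, so that $F$ is a tree. Otherwise $F$ has bounded treewidth by Eppstein's theorem. In both cases $S^*$ is a cluster of $F$.

Let $\mu=W/(2n)$ and $\nu=(c-2)M/(2n)$. Round each $w(v)$ down to a multiple $\tilde w(v)$ of $\mu$, and each $b(v)$ down to a multiple $\tilde b(v)$ of $\nu$. (If a unit is zero, the corresponding weight vanishes on $F$ and needs no rounding.) Since $w(v)\le W$ and $|b(v)|\le(c-1)M$, the rounded weights, measured in their units, are integers of absolute value $O(n)$. Moreover,
\[
w(S^*)\ge W=2n\mu,\qquad
b(S^*)\ge\frac{a(S^*)+b(S^*)}2=\frac{c-2}2\bigl(w_1(S^*)+w_2(S^*)\bigr)\ge n\nu .
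\]
Rounding loses at most $n$ units on any set, so $\tilde w(S^*)\ge w(S^*)/2$ and $\tilde b(S^*)\ge0$.

Apply Lemma~\ref{lem:dp} with $z=(\tilde w,\tilde b)$, measured in these units. The list contains a cluster $S$ with $z(S)=z(S^*)$ and $a(S)\ge a(S^*)\ge0$. It satisfies $b(S)\ge\tilde b(S)\ge0$ and $w(S)\ge\tilde w(S)\ge w(S^*)/2$. So the oracle returns the heaviest balanced cluster listed over all guesses, and reports that there is no district if none is balanced.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:apex} and~\ref{thm:be}}

\begin{proof}
Each graph class in the two theorems satisfies~\eqref{eq:sparse} with a constant $d$. In each case, Lemma~\ref{lem:threshold} or Lemma~\ref{lem:balanced} provides a polynomial-time $2$-oracle. The algorithm calls it at most $n+1$ times, and by Lemma~\ref{lem:ratio} the approximation ratio is at most $2(k+1)(4q)^{k+1}=O(1)$.
\end{proof}

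For $H$-minor-free graphs this ratio is $(kh)^{O(k)}$, compared with $h^{O(k^2)}$ in~\cite{Chen}.

\section{Hardness Results}\label{sec:hard}

This section is not needed for the proofs above. It explains their two restrictions on balanced districts. The first part adapts the use of Subset Sum in~\cite{DGHY}.

\begin{theorem}
For balanced districts, deciding whether $\OPT>0$ is $\mathsf{NP}$-hard (i) for $c=2$ and $k=1$ on trees, and (ii) for $c=3$ and $k=2$ on $K_6$-minor-free graphs. In these cases no approximation ratio is achievable in polynomial time unless $\mathsf P=\mathsf{NP}$.
\end{theorem}

\begin{proof}
In both parts $w=w_1+w_2$, and this is positive on every vertex.

(i) Given positive integers $s_1,\dots,s_r$ and a target $L>0$, take a star with $(w_1,w_2)=(L,0)$ at the center and $(0,s_i)$ at the $i$th leaf. A $2$-balanced district exists exactly when some of the $s_i$ sum to $L$.

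(ii) It is $\mathsf{NP}$-hard to decide whether a planar graph with $r$ vertices and $m\ge1$ edges has a vertex cover of size at most $\ell\le r$~\cite{GJS}. Subdivide each edge, and add a vertex $\gamma$ adjacent to the original vertices. The result is an apex graph, so it has no $K_6$ minor. Let $L=2r+1$. Set $(w_1,w_2)$ to $(1,0)$ on original vertices, $(0,L)$ on subdivision vertices, and $(2Lm-\ell,0)$ on $\gamma$.

A set is $3$-balanced when $w_1\le2w_2$ and $w_2\le2w_1$. A district must therefore contain a subdivision vertex and hence, as $L>2r$, also $\gamma$. Then $w_1\le2w_2$ forces it to contain all subdivision vertices and at most $\ell$ original vertices. The latter form a vertex cover, because the district is connected. Conversely, such a cover, together with $\gamma$ and all subdivision vertices, is a district.
\end{proof}

When $c=2$ and the feature weights are polynomially bounded integers, Lemma~\ref{lem:balanced} and both theorems still hold: leave $b$ unrounded.

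\section{Conclusion and Open Problems}

In a graph whose shallow minors are sparse, packing districts of bounded strong radius reduces greedily to finding one heavy district, at the cost of a constant factor. That factor is exponential in $k$, whereas the correlation ratio is only $O(kd)$.

\begin{question}
Is there an equally simple combinatorial algorithm whose ratio is polynomial in $k$ and $d$?
\end{question}

\appendix
\section{Proof of Lemma~\ref{lem:dp}}\label{app}

Label the vertices with $0,1,\dots,k,\infty$, giving label $0$ to $\gamma$ and to no other vertex. Call a vertex \emph{satisfied} if its label is $0$ or $\infty$, or if it has a neighbor whose label is smaller by one. The clusters centered at $\gamma$ are exactly the sets of finitely labeled vertices in labelings that satisfy every vertex.

\paragraph{States} Let $n=|V(F)|$. For fixed $\tau$, a tree decomposition of $F$ of width at most $\tau$ can be computed in linear time~\cite{Bod}. Root it so that it has $O(n)$ nodes, at most two children per node, and an empty root bag. Let $X_t$ be the bag of node $t$, and let $V_t$ be the union of the bags in its subtree.

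A \emph{partial solution} at $t$ is a labeling of $F[V_t]$ that satisfies every vertex outside $X_t$. Let $S$ be its set of finitely labeled vertices. Its \emph{value} is $a(S)$. Its \emph{signature} consists of the labels on $X_t$, the set of satisfied vertices in $X_t$, and $z(S)$. There are at most $(2k+4)^{\tau+1}(2nN+1)^2$ signatures.

\paragraph{Transitions} Process the nodes from the leaves up. At $t$, combine every labeling of $X_t$ with every choice of one stored partial solution per child that agrees with it on shared vertices. Among the combinations that are partial solutions, store one of largest value for each signature. This takes polynomial time.

\paragraph{Correctness} We claim that for every partial solution at $t$, some stored one has the same signature and at least the same value. Let $s$ be a child of $t$. The vertices of $V_s\setminus X_s$ occur in no bag outside the subtree of $s$, so all their neighbors lie in $V_s$. Hence the restriction of the given solution to $V_s$ is a partial solution at $s$. By induction, we can replace that restriction by a stored one with the same signature and no smaller value. Labels change only on $V_s\setminus X_s$, whose vertices stay satisfied, and no other vertex changes its status. So the result is a partial solution at $t$ with the same signature and no smaller value. Doing this for each child produces a combination that the algorithm examines, which proves the claim.

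At the root every vertex is satisfied and the signature is just $z(S)$. The solutions stored there form the required list. \qed

\end{document}
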